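\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
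\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title[Eisenstein constants of Teichm\"uller level structures]{Eisenstein constants of $\SL_2(\FF_p)$-Teichm\"uller level structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the primes that occur in unbounded denominators of modular forms with $\SL_2(\FF_p)$-Teichm\"uller level structure, a problem raised by Babei, Fiori and Franc. For $p\geq 13$ and structures with a given commutator trace, these primes are exactly the divisors of $pe$, where $e$ is the order of the commutator. For the Markoff curves they are $2$ and $p$. Outside an explicit list of cases we also compute the exact growth rate of the denominators, at each cusp and each place.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\Gamma=\SL_2(\ZZ)$. Among modular forms with algebraic Fourier coefficients on subgroups of finite index in $\Gamma$, the congruence forms have bounded denominators, and Calegari, Dimitrov and Tang \cite{CDT} proved that no others do. Their theorem does not say which primes are responsible. By a theorem of Eisenstein, the denominators involve finitely many primes and grow at most exponentially. The growth rates make up the \emph{Eisenstein constant}, or Eisenstein ideal, of the group \cite{DP}.

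Babei, Fiori and Franc \cite{BFF} single out the determination of these constants as a central open problem, and they bound them for a tower of abelian covers. They ask in particular about Chen's $\SL_2(\FF_p)$-Teichm\"uller level structures \cite{Ch1}, whose moduli curves govern the Markoff triples mod $p$ \cite{Ch2}. That case is the subject of this paper.

The group $\Gamma$ acts on conjugacy classes of generating pairs $(A,B)$ of a finite group $G$, with $T$ acting by $(A,B)\mapsto(A,BA)$. Write $\Gamma_{A,B}$ for the stabilizer. Given a prime $\ell$ and an embedding $\iota\colon\Qbar\to\CC_\ell$, let $\veps=\veps_\iota(A,B)$ be the least number $\veps\geq0$ such that
\[
  v_\ell(\iota a_m)\geq-\veps m-O_f(1)
\]
for every modular form $f=\sum_{m\in\QQ}a_mq^m$ on $\Gamma_{A,B}$ with algebraic coefficients. Thus $\ell^\veps$ is the local Eisenstein constant, and denominators are bounded at $\iota$ exactly when $\veps=0$. The other cusps correspond to the other pairs in the orbit of $(A,B)$.

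Chen \cite{Ch1} proved that $\veps=0$ unless $\ell$ divides $\abs G$. For $\SL_2(\FF_p)$ this leaves all divisors of $p(p^2-1)$. Guo \cite{Guo} has recently bounded from below the total growth rate of a noncongruence form, summed over all primes. Two results on reduction of covers are closer to ours. Bouw and Wewers \cite{BW1} showed that certain Hurwitz curves reduce like congruence modular curves at odd primes exactly dividing $\abs G$, when the Sylow normalizer is dihedral and the ramification is prime to $\ell$. Chen \cite{Ch3} showed that the $j$-maps of his curves have bad reduction at some place above $p$, using the three-point covers that occur at the cusps. These are precedents for the vanishing in Theorem \ref{t:away} and the positivity in Theorem \ref{t:atp} below. To our knowledge, neither the set of primes nor the rates were known beyond examples of small index.

In Section \ref{s:tate} we express $\veps$ through the Tate curve and bound it by a sewing construction. In Section \ref{s:sharp} we show that this bound is usually attained. Sections \ref{s:away} and \ref{s:atp} apply these tools at $\ell\neq p$ and at $\ell=p$. To state the results, put $C=ABA^{-1}B^{-1}$ and
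\[
 \nu(n)=\begin{cases}v_\ell(n)+\frac1{\ell-1}&\ell\mid n,\\ 0&\ell\nmid n.\end{cases}
\]

\begin{thm}\label{t:away}
Let $(A,B)$ generate $\SL_2(\FF)$, where $\FF$ is a finite field of characteristic $p\neq\ell$ and $\abs\FF\geq4$. Let $e$ be the order of $C$, and let $w$ be the order of $A$ in $\PSL_2(\FF)$.
\begin{enumerate}
\item One has $\veps\leq4\nu(e)$. In particular, denominators are bounded at every $\ell\nmid pe$.
\item If $\ell$ is odd and $\tr A\neq0$, then
\[\veps=\max\{0,\ 4\nu(e)-3\nu(w)\}.\]
\item Let $\ell=2$. If $w\geq5$ is odd, then $\veps=4\nu(e)$. If $w$ is even and $4\nmid e$, then $\veps=0$.
\end{enumerate}
\end{thm}

At $\ell=p$ the answer depends on $\iota$. There are unique rational numbers $\theta\in[0,\frac14]$ and $\varphi\in(0,\frac12]$, with denominators prime to $p$, such that
\[
 \tr A\equiv\pm\iota(2\cos2\pi\theta),\qquad \tr C\equiv\iota(2\cos2\pi\varphi)
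\]
modulo the maximal ideal. Here $\varphi\ne0$ because a generating pair has $\tr C\neq2$. If $\theta>0$, let $n\in\{p-1,p+1\}$ be determined by $n\theta\in\ZZ$.

\begin{thm}\label{t:atp}
Let $(A,B)$ generate $\SL_2(\FF_p)$, and let $\ell=p\geq5$.
\begin{enumerate}
\item Suppose $\theta>0$. Then $\veps=p/(n\theta)$ if $\varphi>2\theta$ or $\varphi=\frac12$, and $\veps=0$ if $\varphi<2\theta$. If $\varphi=2\theta<\frac12$, then $\veps$ takes one of these two values.
\item Suppose $\theta=0$. Then $\veps=p/(p-1)$, unless $\varphi=1/(p+1)$, in which case $\veps=0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:primes}
Let $p\geq13$, fix a trace in $\FF_p\setminus\{2\}$, and let $e$ be the order of the noncentral elements of $\SL_2(\FF_p)$ with this trace. A prime $\ell$ has $\veps_\iota(A,B)>0$, for some $\iota$ and some generating pair with this commutator trace, if and only if $\ell\mid pe$.
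\end{cor}

For large $p$, the pairs with a given commutator trace form a single orbit up to automorphisms of $G$ \cite{Ch3}. Corollary \ref{c:primes} then gives the Eisenstein primes of each individual curve.

The Markoff curves are the case $\tr C=-2$, where $e=2p$ and $\varphi=\frac12$. Their denominators are bounded at every odd divisor of $p^2-1$. They are unbounded at every cusp at every place above $p$. The $2$-part of the Eisenstein constant is $2^8$ when $w\geq5$ is odd, and $1$ when $w$ is even.

The proofs have two steps. A cusp determines a cover of $\PP^1\setminus\{0,1,\infty\}$, and we first study this cover on $\ell$-adic discs about $0$ and $\infty$. For $\ell\neq p$ we use Euler's hypergeometric integral in \'etale cohomology, and for $\ell=p$ we use Wewers' description of the stable reduction \cite{We}. We then sew the two discs together to form the Tate curve. The main difficulty is to show that the sewn family does not continue beyond the range where it is constructed. When $\ell\nmid w$ this rests on convexity properties of $\ell$-adic differential equations in two variables.

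Some questions remain. For $\ell\ne p$ dividing $e$, we prove only the upper bound in three cases: $\ell$ odd and $\tr A=0$; $\ell=2$ and $w=3$; and $\ell=2$ with $4\mid e$ and $w$ even. At $p$ we do not decide the borderline case of Theorem \ref{t:atp}(1), and we treat only the prime field. It would also be interesting to apply these methods to the symplectic $\phi$-congruence groups of \cite{BFF}.

\subsection{Notation}
\begin{itemize}
\item[---] $q=e^{2\pi i\tau}$ and $T=(\begin{smallmatrix}1&1\\0&1\end{smallmatrix})$;
\item[---] $v_\ell(\ell)=1$, $\abs\ell=1/\ell$, and $\varpi=\ell^{-1/(\ell-1)}$;
\item[---] logarithms of real numbers are to the base $\ell$;
\item[---] analytic spaces are Berkovich spaces over $\CC_\ell$, with \'etale cohomology as in \cite{Be1}.
\end{itemize}
We often use that $(1+z)^{1/n}$ converges exactly for $\abs z<\ell^{-\nu(n)}$ when $n>1$.

\section{Eisenstein constants and the Tate curve}\label{s:tate}
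\subsection{Definitions}
Let $(A,B)$ generate a finite group $G$, and let $N$ be the order of $A$. By \cite{Ch1}, elliptic curves with $G$-structure form a stack that is finite \'etale over the moduli stack of elliptic curves over $\Qbar$. The pair $(A,B)$ determines a $G$-structure on the Tate curve over $\Qbar(\!(q^{1/N})\!)$, and $q$-expansion is evaluation at this structure.

\begin{dfn}
Let $R=R(A,B)\leq1$ be the largest radius such that this $G$-structure extends analytically to the punctured $q^{1/N}$-disc $0<\abs q<R$.
\end{dfn}

\begin{lem}\label{l:radius}
One has $\veps=-\log R$.
\end{lem}
\begin{proof}
Elliptic curves with a nonzero differential and a $G$-structure in the given component form an affine scheme. Its coordinate ring is generated by $\Delta^{-1}$ and the modular forms on $\Gamma_{A,B}$ with algebraic coefficients. So the structure extends to an open disc exactly when all these forms converge there. A form that converges there is bounded, since it is integral over $\Qbar[E_4,E_6]$.
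\end{proof}

Passing to a quotient of $G$ can only increase $R$.

\subsection{Sewing}
At $q=0$ the $G$-structure degenerates to an admissible cover of the nodal cubic; see \cite{ACV} and \cite[\S4]{Ch2}. This consists of a gluing datum and a $G$-torsor $\cP$ on $\PP^1\setminus\{0,1,\infty\}$, whose monodromies at $0,\infty,1$ are $A$, $BA^{-1}B^{-1}$, $C^{-1}$. Write $u=s^N$ for the coordinate at $0$, and $v=t^N$ for the reciprocal coordinate at $\infty$. The pullbacks of $\cP$ extend over $s=0$ and $t=0$. The gluing datum identifies the two fibers, equivariantly for the action $(s,t)\mapsto(\zeta s,\zeta^{-1}t)$ of $\mu_N$. An admissible cover deforms uniquely along a deformation of the underlying twisted curve. Hence any analytic family of covers with this special fiber induces our $G$-structure.

The Tate curve is covered by two charts:
\[
 U=\{\abs q^{1/2}<\abs u<\abs q^{-1/2}\},\qquad W=\{\abs s,\abs t<1\}/\mu_N,\quad st=q^{1/N}.
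\]
On $W$ we have $uv=q$. The part $\abs t<\abs s$ of $W$ is glued to $U$ by $u$, and the part $\abs s<\abs t$ by $1/v$.

A torsor or local system on a punctured disc is \emph{Kummer} if it is trivialized by a root of the coordinate. We say that $\cP$ is \emph{Kummer of radius $r\le1$} if it is Kummer on $0<\abs u<r$ and on $0<\abs v<r$.

\begin{prop}\label{p:sew}
If $\cP$ is Kummer of radius $r$, then $R\geq r^2$. On the part $\abs q<r^2$ of $W$, the resulting cover is the pullback of $\cP$ by $u$ where $\abs v<r$, and by $1/v$ where $\abs u<r$.

The bound $R\geq r^2$ persists if $\cP$ is Kummer on the two discs only after twisting, through a central involution of $G$, by square roots of units $g_0(u)$ and $g_\infty(v)$.
\end{prop}
\begin{proof}
For $\abs q<r^2$ the curve is covered by $U$ and $W_r=\{\abs u,\abs v<r\}$. Take $\cP$ on $U$, and take the constant equivariant torsor given by the glued fiber on $W_r$. They agree on the overlaps.

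For the last claim, normalize $g_0(0)=g_\infty(0)=1$. Twist these two torsors by the square roots of
\[
 \prod_{i\geq1}g_0(q^iu)g_\infty(q^i/u)\ \text{ on }U,\qquad \prod_{i\geq0}g_0(q^iu)g_\infty(q^iv)\ \text{ on }W_r.
\]
The products converge, the twists agree on both overlaps, and the special fiber is unchanged.
\end{proof}

\subsection{Sewing in other coordinates}
When $\ell\mid N$, the torsor $\cP$ may be Kummer on larger discs in different coordinates. This leads to an exact formula.

\begin{prop}\label{p:coords}
Let $G=\SL_2(\FF)$ with $\abs\FF\geq4$, and let $\ell\mid N$ be odd. Let $r\leq1$ and $0<c\leq1/r$. Let
\[\tilde u=u(1+a_1u+\cdots),\qquad\tilde v=v(1+b_1v+\cdots)\]
be coordinates on the discs of radius $r$ with
\[
 \abs{\tilde u/u-1}\leq c\abs u,\qquad\abs{\tilde v/v-1}\leq c\abs v,\qquad\abs{a_1}=\abs{b_1}=c.
\]
Suppose that $\tilde u^{1/N}$ and $\tilde v^{1/N}$ trivialize $\cP$ on these discs. If $r=1$ or $\ell^{-\nu(N)}<c^2r^2$, then
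\[\veps=\max\{0,\ \nu(N)+2\log c\}.\]
\end{prop}
\begin{proof}
Sew as above using the equation $\tilde u\tilde v=\tilde q$. This gives pointed genus one curves with $G$-covers over the punctured $\tilde q^{1/N}$-disc $\abs{\tilde q}<r^2$. They are Tate curves with $\abs q=\abs{\tilde q}$. Thus $q=\tilde q\,h(\tilde q)$, where $h=h_0+h_1\tilde q+\cdots$ is analytic and $\abs h=1$. We claim that
\begin{equation}\label{eq:h}
 h=1+2a_1b_1\tilde q+\cdots,\qquad\abs{h-1}\leq c^2\abs{\tilde q}.
\end{equation}
The first assertion is the analogue of a classical plumbing formula \cite{Ya}.

The function $h$ varies analytically with $\tilde u$ and $\tilde v$, since the $j$-invariant does. If $\tilde v=v$, then the curve is the quotient of a punctured disc by a contraction with multiplier $\tilde q$. Such a contraction is linearizable, so $h=1$. The same holds if $\tilde u=u$.

Write $\tilde u=u+au^2+\lambda u^3k(u)$ and $\tilde v=v+bv^2+\lambda'v^3k'(v)$, with $k,k'$ fixed. For small $r_1$, we can sew on discs of radius $r_1$ whenever $\abs a,\abs b\leq r_1^{-1}$ and $\abs\lambda,\abs{\lambda'}\leq\mathrm{const}\cdot r_1^{-2}$. On this polydisc $\abs{h_i}\leq r_1^{-2i}$. Letting $r_1\to0$ shows that $h_0=1$ and that $h_1$ is a polynomial of weighted degree at most $2$. By the preceding paragraph, $h_1$ is a universal multiple of $ab$. For $\tilde u=u/(1-au)$ and $\tilde v=v/(1-bv)$, the gluing map is a M\"obius transformation with determinant $\tilde q$ and trace $1+(1-ab)\tilde q$. Its multiplier is $\tilde q+2ab\tilde q^2+\cdots$, so $h_1=2ab$.

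Next use the coordinates $u+\lambda(\tilde u-u)$ and $v+\lambda'(\tilde v-v)$, with $\abs\lambda,\abs{\lambda'}\leq1/(cr)$. Then $h-1$ is bounded by $1$ and divisible by $\lambda\lambda'\tilde q$. The maximum principle gives the estimate in \eqref{eq:h}.

The cusp has width $N$. Indeed, suppose $(A,BA^i)$ is conjugate to $(A,B)$ and $A^i\neq1$. Then $B$ is orthogonal for the trace form to the ideal $(A^i-1)\FF[A]$, which is $\FF[A]$ or its nonzero nilradical. In either case $B$ normalizes $\FF[A]$, which is impossible for a generating pair.

It follows that the punctured $\tilde q^{1/N}$-disc is a connected component of the moduli space over $\abs q<r^2$. So the $G$-structure is defined over a $q^{1/N}$-disc of radius at most $r^2$ exactly when $h$ has an $N$th root there. By \eqref{eq:h}, this happens exactly for radii at most $\ell^{-\nu(N)}c^{-2}$.
\end{proof}

\section{Sharpness of the sewing radius}\label{s:sharp}
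In this section $G=\PSL_2(\FF)$ with $\abs\FF\geq4$, and the order $N$ of $A$ is prime to $\ell$. We assume that $\ell\neq p$ or $\FF=\FF_p$. The Sylow $\ell$-subgroups of $G$ are then cyclic if $\ell$ is odd, and dihedral if $\ell=2$.

\begin{dfn}
Let $r<1$ be a rational power of $\ell$. We say that $\cP$ has \emph{tails of radius $r$ and break $\sigma>0$} if it is Kummer of radius $r$, and on each circle $\abs u=r$, $\abs v=r$ it reduces to an \'etale torsor on $\Gm$ whose largest upper ramification break at infinity is $\sigma$.
\end{dfn}

\begin{thm}\label{t:sharp}
Suppose that $\cP$ has tails of radius $r$ and break $\sigma$, where $\sigma\leq\frac12$ if $\ell$ is odd and $\sigma=\frac13$ if $\ell=2$. If $R>r^2$, then the following hold.
\begin{enumerate}
\item If $\ell$ is odd, then $\sigma=\frac12$.
\item For some $r'>r$, the cover of the bidisc $\abs u,\abs v\leq r'$ has a $\mu_N$-invariant reduction to the normalizer of a subgroup $P\subset G$. Here $P\cong\ZZ/\ell\ZZ$ if $\ell$ is odd, and $P\cong(\ZZ/2\ZZ)^2$ if $\ell=2$.
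\end{enumerate}
\end{thm}

We assume these hypotheses for the rest of the section. Since $G$ has trivial center, the $G$-structure comes from a unique torsor. We obtain a $\mu_N$-equivariant torsor $Y$ on $\{\abs s,\abs t<1,\ \abs{uv}<R\}$ extending the one in Proposition \ref{p:sew}.

\subsection{Generalities on radii of convergence}
Let $(x,y)$ denote the Gauss point with $\abs u=r\ell^x$ and $\abs v=r\ell^y$. The \emph{generic $s$-disc} of radius $\rho\leq1$ at this point is $\{(\lambda s,t):\abs{\lambda-1}<\rho\}$, taken over an algebraically closed extension of the completed residue field. Let $\ell^{-\delta_s(x,y)}$ be the largest radius on which $Y$ is trivial. Define $\delta_t$ likewise, and put $\delta=\max(\delta_s,\delta_t)$.

Let $\cM$ be the differential module of functions on $Y$. Then $\delta_s$ is the maximum of $0$ and
\[\limsup_{i\to\infty}\tfrac1i\log\max\abs{\langle m^\vee,\,s^i(d/ds)^im/i!\rangle},\]
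where $m$ and $m^\vee$ run over local generators of $\cM$ and its dual. So $\delta_s$ and $\delta_t$ are convex, hence continuous.

Let $f_1\geq f_2\geq\cdots$ be minus the logarithms of the subsidiary radii of $\cM$ for $d/ds$, normalized so that $f_1=\delta_s$. We use the following results.
\begin{enumerate}
\item[(R1)] The number of $i$ with $\ell^{-f_i}\geq\rho$ is the number of components of $Y$ over the generic $s$-disc of radius $\rho$ \cite[Theorem 11.9.2]{Ke}.
\item[(R2)] For fixed $x$, each $F_i=f_1+\cdots+f_i$ is continuous and convex in $y$. If $F_i$ is affine and $f_i>f_{i+1}$ on an open interval, then $\cM$ has a unique decomposition separating its first $i$ radii, on the corresponding $t$-annulus over the completed residue field in $s$ \cite[Theorems 2.2.6 and 2.3.5]{KX}.
\item[(R3)] Locally, $\delta$ is the maximum of finitely many affine functions with rational gradients \cite[\S3.3]{KX}.
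\item[(R4)] For small $x>0$, the $f_i$ of $\cP$ at $\abs u=r\ell^x$ are $x$ times the ramification breaks of the regular representation on the tail. This is the theorem of Crew, Matsuda and Tsuzuki \cite[Theorem 19.4.1]{Ke}.
\end{enumerate}
By (R4) and Proposition \ref{p:sew}, near the origin we have
\begin{equation}\label{eq:below}
 \delta_s=\sigma\max(x,0),\qquad\delta_t=\sigma\max(y,0)\qquad\text{when }x+y\leq0.
\end{equation}

\subsection{A congruence between slopes}
Call $(x,y)$ \emph{generic} if $1,x,y$ are linearly independent over $\QQ$. The completed residue field $H$ of such a point of $W$ consists of Laurent series in $u$ and $st$. It has algebraically closed residue field, and
\[\log\abs{H^\times}=\Lambda:=\QQ+\ZZ x+\ZZ\tfrac{x+y}N.\]
The \emph{slope} of an element of $\Lambda\otimes\QQ$ is its coefficient of $x$ in the basis $1,x,x+y$. Elements of $\Lambda$ have integral slope. A \emph{window} is an open interval $(\frac{\ell^{-i}}{\ell-1},\frac{\ell^{1-i}}{\ell-1})$ with $i\geq0$.

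\begin{lem}\label{l:slopes}
Suppose that $\delta_s$ and $\delta_t$ lie in the same window at a generic point. Then they belong to $\Lambda\otimes\QQ$. Suppose further that their slopes satisfy $\sigma\geq m_s>m_t\geq-\sigma$. Then $m_s=\sigma$ and $m_t=-\sigma$. Moreover $\sigma=\frac12$ if $\ell$ is odd, and the decomposition group of the point is $A_4$ if $\ell=2$.
\end{lem}
\begin{proof}
If $\delta_s,\delta_t<1/(\ell-1)$, then Taylor series lift the action of $\mu_\ell^2$ on $(s,t)$ to $Y$. So $Y$ descends to the field of the same kind in $s^\ell,t^\ell$. This is the Frobenius antecedent \cite[Theorem 10.4.2]{Ke}, and it multiplies $\delta_s$, $\delta_t$ and $\Lambda$ by $\ell$. We may therefore assume $\delta_s,\delta_t>1/(\ell-1)$.

Let $D$ be the decomposition group, let $I$ be its wild inertia subgroup, and let $H'$ be the fixed field of $I$. Then $H'$ is obtained from $H$ by adjoining roots of monomials of order prime to $\ell$. The derivations $\partial_s=s\,d/ds$ and $\partial_t=t\,d/dt$ do not increase absolute values on $H'$. An element $a\in H'^\times$ has $\log\abs a\in\Lambda$ exactly when $D$ fixes its leading term.

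Suppose that $I$ is cyclic, with Kummer generator $z$ over $H'$. Put $a=\partial_sz/z$ and $b=\partial_tz/z$. The Taylor series of $z$ shows that $\abs a,\abs b>1$ and
\begin{equation}\label{eq:visible}
 \delta_s=\tfrac1{\ell-1}+\log\abs a,\qquad\delta_t=\tfrac1{\ell-1}+\log\abs b.
\end{equation}
An element of $D$ sends $z$ to $z^ih$, with $\ell\nmid i$ and $h\in H'$. It thus multiplies the leading terms of both $a$ and $b$ by $i$. Hence $\delta_s-\delta_t\in\Lambda$, so $m_s-m_t$ is a positive integer. This forces $m_s=-m_t=\sigma=\frac12$, and in particular $\ell$ is odd.

Otherwise $\ell=2$ and $I$ is dihedral. By the subgroup structure of $\PSL_2(\FF)$, either $D=I$ or $D\cong A_4$. If $D=I$, a faithful representation gives a differential module of rank two over $H$ with the same $\delta_s$ and $\delta_t$. By the Christol--Dwork theorem \cite[Theorem 6.5.3]{Ke}, these are read off from Newton polygons of length two. Thus $2\delta_s,2\delta_t\in\Lambda$. Since $\sigma=\frac13$, this gives $m_s=m_t=0$, a contradiction.

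So $D\cong A_4$. Let $z$ be a Kummer generator of one of the three conjugate quadratic extensions of $H'$; then \eqref{eq:visible} holds again. The product of the three conjugates of $z$ lies in $H'$, so the sum of the three conjugates of $a$ has absolute value at most $1$. The leading term of $a$ is therefore not fixed by $D$, and neither is that of $b$. As $[H':H]=3$, we get $3\delta_s\in\Lambda$ and $\delta_s\equiv\pm\delta_t\pmod\Lambda$. Hence $m_s=-m_t=\frac13$.
\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}
\emph{Step 1.} We show that for each small $x>0$, the equality $\delta_s=\sigma x$ persists for $y$ slightly larger than $-x$. Convexity in $y$ and \eqref{eq:below} give $\delta_s\geq\sigma x$ for all $y$.

For the reverse inequality, consider the $G\times G$-torsor $Y\times u^*\cP$. Choose $\rho\in(\ell^{-\sigma x},1)$ that is not one of its subsidiary radii at $(x,-x)$. By (R1) and (R2), its number of components over the generic $s$-disc of radius $\rho$ is constant for $y$ near $-x$. For $y<-x$ we have $Y\cong u^*\cP$, so this number is $\abs G$ times the number for $u^*\cP$. Hence, for all $y$ near $-x$, the torsor $Y$ becomes trivial on $u^*\cP$ over this disc. This gives $\delta_s\leq\sigma x$.

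\emph{Step 2.} Let $\delta'$ be the function $\delta$ for the pullback of $Y$ under $s\mapsto s^\ell$. This pullback preserves $\delta_t$ and strictly decreases $\delta_s$ where it is positive. So $\{\delta_t=\delta\}=\{\delta'=\delta\}$. By (R3) we can choose a small box $\abs x,\abs y\leq x_1$ on which $\delta$ and $\delta'$ are homogeneous and piecewise linear, with rational coefficients.

Take a very small irrational $c>0$. Restrict all functions to the segment $x+y=c$ in the box, parametrized by $x$. By Step 1 and continuity, $\delta=\delta_s=\sigma x>\delta_t$ at $x=x_1/2$ and at $x=x_1$. By convexity and the bound $\delta_s\geq\sigma x$, the same holds between these points. Symmetrically, $\delta=\delta_t=\sigma y$ near the other end. So the slopes of $\delta$ lie in $[-\sigma,\sigma]$, and those of $\delta_t$ are at least $-\sigma$.

Let $x_*$ be the largest $x$ on the segment with $\delta_t=\delta$. By homogeneity, $\delta(x_*)$ is a rational multiple of $c$. It is positive, so it lies in a window. Just to the right of $x_*$, the functions $\delta_s=\delta$ and $\delta_t=\delta'$ are linear, with slopes $m_s>m_t$. Lemma \ref{l:slopes}, at a generic point there, gives $m_s=\sigma$ and $m_t=-\sigma$. It also gives assertion (1).

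By convexity, $\delta=\sigma x$ from $x_*$ to the right end, and $\delta_t=\sigma y$ from the left end to a point beyond $x_*$. Thus $x_*=c/2$. Exchanging $s$ and $t$, we conclude that
\[\delta_s=\sigma x\quad\text{and}\quad\delta_t=\sigma y\]
on a neighborhood of $(c/2,c/2)$ in the segment.

\emph{Step 3.} Choose a generic point $\eta=(x_2,y_2)$ close to $(c/2,c/2)$ with $x_2+y_2<c$. On the line $x=x_2$, the convex function $\delta_s$ equals $\sigma x_2$ for $y<-x_2$ and for $y=c-x_2$. So it is constant for $y<c-x_2$.

Let $i$ be the multiplicity of the value $f_1$ when $y\ll0$. The convex function $F_i$ is at most $i\sigma x_2$, with equality for $y\ll0$, so it is constant. Also $f_{i+1}<f_i$ for all $y<c-x_2$, since otherwise the convex function $F_{i+1}$ would attain its maximum at an interior point and be constant. Thus (R2) decomposes $\cM$. Let $\Pi_s$ be the projector onto the summand with the larger radii. For small $\abs t$ it is pulled back from $\cP$, so it extends over $t=0$. Its matrix coefficients at $\eta$ are therefore Laurent series with no negative powers of $t$. In the same way we obtain a projector $\Pi_t$ with no negative powers of $s$.

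At $\eta$, the projector $\Pi_s$ is the average over $P_s$, the monodromy group on a generic $s$-disc of radius slightly larger than $\ell^{-\delta_s}$. This is a nontrivial subgroup of the wild inertia group, normal in the decomposition group. Its order is determined by $i$. By (R4) it equals the order of the last ramification group of the tail, which is elementary abelian. The same statements hold for $P_t$.

If $\ell$ is odd, then $P_s$ and $P_t$ both have order $\ell$ in a cyclic group. If $\ell=2$, then Lemma \ref{l:slopes} applies at $\eta$, so both are the normal four-group in $A_4$. In either case $P_s=P_t=:P$ and $\Pi_s=\Pi_t$.

This projector has no negative powers of either variable, so it extends over the closed bidisc with Gauss point $\eta$. It is horizontal and commutes with $G$ and $\mu_N$, because it does so at $\eta$. It is therefore the average over a locally constant family of conjugates of $P$. This family is the reduction asserted in (2). \qed

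\section{The primes different from $p$}\label{s:away}
In this section $G=\SL_2(\FF)$ and $\ell\neq p$. Sheaves have coefficients in a sufficiently large finite extension of $\FF$.

\subsection{Generalities on the hypergeometric sheaf}
For a root of unity $\beta$, let $\cK_\beta(f)$ be the Kummer sheaf of $f$, with monodromy $\beta$ around a simple zero. Let $\alpha^{\pm1}$ and $\gamma^{\pm1}$ be the eigenvalues of $A$ and $C$, so that $\gamma\neq1$. Let $\cV$ be the rank two local system attached to $\cP$. Define
\[
 \cF=\cK_{\alpha^2}(z)\otimes\cK_\gamma(1-z)\otimes\cK_\gamma(1-u/z),\qquad\cH_u=H^1_c(\Gm\setminus\{1,u\},\cF).
\]
The rank two local system $\cH$ is the \'etale form of Euler's integral. Its monodromy eigenvalues at $0,1,\infty$ are $(1,\alpha^2)$, $(1,\gamma^2)$ and $(\gamma^{-1},\alpha^{-2}\gamma^{-1})$. A semisimple $\SL_2$-local system on $\PP^1\setminus\{0,1,\infty\}$ is determined by its three local traces. So, up to semisimplification,
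\begin{equation}\label{eq:euler}
 \cV=\cH\otimes\cK_{1/\alpha}(u)\otimes\cK_{1/\gamma}(1-u).
\end{equation}
The same formula holds for the pullback of $\cV$ under $u\mapsto1/u$. It therefore suffices to study the disc about $0$.

A local system on a punctured disc is Kummer as soon as its semisimplification is. Indeed, after a Kummer pullback its monodromy is a $p$-group. Since $p\neq\ell$, the punctured disc has only one connected Galois cover of degree $p$. So this $p$-group is cyclic and the cover is Kummer.

\begin{lem}\label{l:conv}
Let $\beta,\gamma_1,\gamma_2$ be roots of unity, and suppose that both sheaves $\cK_{\gamma_i}(1-z)$ are trivial on $\abs z<\rho\leq1$. Then the local system
\[u\mapsto H^1_c\bigl(\Gm\setminus\{1,u\},\ \cK_\beta(z)\otimes\cK_{\gamma_1}(1-z)\otimes\cK_{\gamma_2}(1-u/z)\bigr)\]
is Kummer on $0<\abs u<\rho^2$.
\end{lem}
\begin{proof}
Fix $\rho'<\rho$ and let $\abs u<\rho'^2$. Divide the $z$-line into three pieces. On $\abs z>\rho'$ the third factor is trivial, so the family is constant. On $\abs{u/z}>\rho'$ the second factor is trivial, so in the variable $u/z$ the family is a constant one twisted by $\cK_\beta(u)$. On the remaining closed annulus the sheaf is $\cK_\beta(z)$, whose cohomology vanishes if $\beta\neq1$ and is constant if $\beta=1$. By the excision sequence, the local system is an extension of Kummer systems.
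\end{proof}

Put $\rho=\ell^{-\nu(e)}$. By Lemma \ref{l:conv} and \eqref{eq:euler}, $\cP$ is Kummer of radius $\rho^2$. Proposition \ref{p:sew} gives $R\geq\rho^4$, which proves Theorem \ref{t:away}(1). From now on we assume $\ell\mid e$.

\subsection{The case $\ell\nmid w$}
\begin{prop}\label{p:kloosterman}
If $\ell\nmid w$, then the $\PSL_2(\FF)$-torsor attached to $\cP$ has tails of radius $\rho^2$. Their break is $\frac12$ if $\ell$ is odd, and $\frac13$ if $\ell=2$.
\end{prop}
\begin{proof}
On $\abs z\leq\rho$, the sheaf $\cK_\gamma(1-z)$ reduces to the Artin--Schreier sheaf of a nonzero linear function. So on $\abs u=\rho^2$, $\abs z=\rho$, and in rescaled coordinates, $\cF$ reduces to $\cK_{\alpha^2}(z)$ tensored with the Artin--Schreier sheaf of $z+u/z$. By \cite{Be2}, the cohomology of the circles $\abs z=\rho$ is then the pullback of a Kloosterman sheaf. This has rank two, and it is totally wild at infinity with Swan conductor $1$ \cite[Theorem 4.1.1]{Ka}.

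The two complementary regions have $H^2_c=0$, because they contain the punctures $1$ and $u$, and $\gamma\neq1$. So $\cH$ surjects onto the cohomology of the circles. Comparing ranks, $\cH$ reduces to the Kloosterman sheaf on $\abs u=\rho^2$. In particular it is irreducible there, and \eqref{eq:euler} is an isomorphism.

Both breaks of the Kloosterman sheaf are $\frac12$. If $\ell$ is odd, wild inertia injects into $\PSL_2$ and we are done. Let $\ell=2$. By the Hasse--Arf theorem, wild inertia acts through a noncyclic group. This is a generalized quaternion group, and its last ramification subgroup is $\{\pm1\}$. The three breaks of the adjoint representation therefore lie in $(0,\frac12)$. Each break times its multiplicity is an integer, so they all equal $\frac13$.
\end{proof}

Suppose now that $R>\rho^4$, and apply Theorem \ref{t:sharp} to the image of $(A,B)$ in $\PSL_2(\FF)$. Restricting to $t=0$ shows that the projective monodromy of $\cV$ on $0<\abs u\leq\rho^2$ normalizes $P$.

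If $\ell=2$, this normalizer is contained in $S_4$, so $w\leq3$. If $\ell$ is odd, it is the normalizer of a torus. Since $\cV$ is irreducible on the boundary circle, the resulting quadratic character is nontrivial. A nontrivial quadratic character of a punctured disc is ramified at the puncture. So $A$ lies outside the torus, and $\tr A=0$. This proves parts (2) and (3) of Theorem \ref{t:away} when $\ell\nmid w$.

\subsection{The case of odd $\ell\mid w$}
Here we use an $\ell$-adic form of the method of stationary phase. Put $j=v_\ell(w)$ and $k=v_\ell(e)$.

\begin{prop}\label{p:phase}
The hypotheses of Proposition \ref{p:coords} hold with $c=\ell^{2(k-j)}$ and $r=\min(1,\varpi/c)$.
\end{prop}
\begin{proof}
Let $n=\max(j,k)$. Write the $\ell$-parts of $\alpha^2$ and $\gamma$ as $\xi^b$ and $\xi^m$, where $\xi$ has order $\ell^n$. Replacing $\gamma$ by $\gamma^{-1}$ if necessary, assume $\ell\nmid b+m$. Put
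\[\mu=m/b,\qquad M=\abs{1+\mu}=\max(1,\abs\mu),\qquad D=\abs m/M=\ell^{\min(j,k)-n}.\]
Then $c=\abs\mu^2$, and $M\abs{\mu u}<\varpi$ for $\abs u<r$.

Substitute $z=y/(\mu+y)$, and write $u'=u/(1-u)$. On the region $\abs{y-1}<1$, $\abs u<r$, the prime-to-$\ell$ part of $\cF\otimes\cK_{1/\gamma}(1-u)$ is trivial. Its $\ell$-part is $\cK_\xi(\Psi)$, where
\begin{align*}
 \Psi(u,y)&=y^b\Bigl(\frac{\mu+y}{\mu+1}\Bigr)^{-b-m}\Bigl(1-\frac{\mu u'}y\Bigr)^m,\\
 \frac y\Psi\frac{\partial\Psi}{\partial y}&=\frac{m(1-y)}{\mu+y}+\frac{m\mu u'}{y-\mu u'}.
\end{align*}
There is a unique critical point $y_u$ in this region, and $\abs{y_u-1}=M\abs{\mu u}$. Set
\[Q(u,x)=\Psi(u,y_u(1+x))/\Psi(0,1+x),\qquad g(u)=Q(u,0)=1-m\mu u+\cdots.\]
At $u=0$ the logarithmic derivative of $\Psi$ is bounded by $D$. Taylor's formula in $\log y$ therefore gives $\abs{Q-1}\leq\abs{m\mu u}$ for $\abs x<1$. Since $Q/g-1$ vanishes to second order at $x=0$, we get
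\[\abs{Q/g-1}\leq M\abs{\mu u}\cdot D\abs x^2.\]
Fix $r'<r$. Choose an open disc $\mathbf D=\{\abs x<\rho_1\}$ with $D\rho_1^2$ slightly larger than $\ell^{-n}$. For $\abs u\leq r'$ and $x\in\mathbf D$, the function $Q/g$ is an $\ell^n$th power. So our sheaf on this family of discs is $\cK_\xi(g)\otimes\mathcal L$, where $\mathcal L=\cK_\xi(\Psi(0,1+x))$ is independent of $u$.

We claim that $H^1_c(\mathbf D,\mathcal L)\neq0$. The calculation is the one that gives the stable reduction of Fermat quotients \cite{CM}. Write $\log\Psi(0,1+x)=\sum_{i\geq2}d_ix^i/i$, so that $\abs{d_i}\leq\abs{d_2}=D$. On the closed disc $D\abs x^2\leq\ell^{-n}\varpi$ the quadratic term dominates, unless $\ell=3$, $\min(j,k)=1$ and $\abs{d_3}=D$. In that case we move the center to a point $x_0$, with $\abs{x_0}=3^{-2/3}$, where the linear and cubic Taylor coefficients $a_1,a_3$ of $3^{1-n}\log\Psi$ satisfy $a_1^3=27a_3$. After we divide $\Psi^{1/3^{n-1}}$ by the cube $(1+a_1(x-x_0)/3)^3$, the quadratic term again dominates on the disc of the same radius.

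In both cases, $\mathcal L$ reduces on a closed subdisc of $\mathbf D$ to the Artin--Schreier sheaf of a quadratic polynomial, which has $H^1\neq0$. The complementary open annulus has $H^2_c=0$, since $\mathcal L$ is nontrivial there. The claim follows by excision.

The complement of $\mathbf D$ in $\Gm\setminus\{1,u\}$ is connected and not compact, so $H^1_c$ of $\mathbf D$ injects into $\cH_u$. By \eqref{eq:euler}, the constituents of $\cV$ on $0<\abs u\le r'$ are $\cK_{1/\alpha}(u)\otimes\cK_\xi(g)$ and its inverse. These are $\cK_{\alpha^{\mp1}}(\tilde u)$, where
\[\tilde u=u\,g^{-2/b}=u(1+2\mu^2u+\cdots),\qquad\abs{\tilde u/u-1}\leq\abs{\mu^2u}<\varpi.\]
As $r'<r$ was arbitrary, $\tilde u^{1/N}$ trivializes $\cP$ on the disc of radius $r$. Finally, if $r<1$ then $c^2r^2=\varpi^2>\ell^{-\nu(N)}$.
\end{proof}

Proposition \ref{p:coords} gives $\veps=\max\{0,\nu(w)+4(k-j)\}$. Since $k-j=\nu(e)-\nu(w)$, this completes the proof of Theorem \ref{t:away}(2).

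\subsection{The case $\ell=2$ with $w$ even}
The rest of Theorem \ref{t:away}(3) follows from the next result and the last part of Proposition \ref{p:sew}.

\begin{prop}
Let $\ell=2$, let $w$ be even, and let $e\equiv2\pmod4$. Then $\cV$ is Kummer on $0<\abs u<1$ after twisting by the square root of a unit.
\end{prop}
\begin{proof}
Let $j=v_2(w)$. In the variable $y=(z-u)/(z-1)$ one has
\[\cF=\cK_{\alpha^2}(y)\otimes\cK_{1/(\alpha^2\gamma)}(1-y)\otimes\cK_{\alpha^2/\gamma}(1-u/y)\otimes\cK_{\gamma^2}(1-u).\]
If $j=1$, then $\alpha^2\gamma^{\pm1}$ and $\gamma^2$ have odd order. By Lemma \ref{l:conv}, $\cH$ is Kummer on the unit disc, and we may twist $\cV$ by $\sqrt{1-u}$.

Let $j\geq2$. Put $z=1+x$ and $g=(1-u/z)/(1-u)$. For $h\in1+u\ZZ_2[\![u,x]\!]$, write $h_0=h(u,0)$. The equation
\[1+xh=(1+x)(gh/h_0)^{2^{j-1}}\]
has such a solution $h$, because squaring is a contraction for the $(2,u)$-adic topology. Put $x'=xh$. On $0<\abs x<1$ the equation gives
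\[\cF=\cK_{\alpha^2}(1+x')\otimes\cK_\gamma(x')\otimes\cK_\gamma(1-u)\otimes\cK_{-1}(h_0).\]
As in Proposition \ref{p:phase}, it follows that $\cK_{1/\alpha}(u)\otimes\cK_{-1}(h_0)$ is a constituent of $\cV$, provided that $\mathcal L=\cK_{\alpha^2}(1+x)\otimes\cK_\gamma(x)$ has $H^1_c\neq0$ on $0<\abs x<1$.

The sheaf $\mathcal L$ has $H^1_c\neq0$ on $\PP^1\setminus\{0,-1,\infty\}$, so it suffices to show that the region $\abs x\geq1$ contributes nothing. In the coordinate $y=-1/x$, this region is the closed unit disc minus $0$ and $1$. The $2$-part of $\mathcal L$ is given by a $2^j$th root of $(y-1)y^i$ with $i$ odd. The logarithmic differential of this function reduces to $dy/(y(y-1))$, which has no zeros. So the cover is a closed disc with radicial reduction, minus two totally ramified points. Its deck group acts trivially on the cohomology of tame Kummer sheaves pulled back to it. Hence $\mathcal L$ has no cohomology on this region.
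\end{proof}

\section{The prime $p$}\label{s:atp}
In this section $G=\SL_2(\FF_p)$ and $\ell=p\geq5$. Replacing $A$ by $-A$ twists $\cP$ by $\sqrt u$, which does not affect the criteria of Sections \ref{s:tate} and \ref{s:sharp}. So in studying $\cP$ we may assume $\tr A\equiv\iota(2\cos2\pi\theta)$.

\subsection{Stable reduction}
We recall from \cite[Theorem 2 and \S\S1.3--1.4]{We} what happens if $\cP$ has bad reduction. The base of the stable reduction is a central line with tails attached. Over the central line, the decomposition group lies in a Borel subgroup. The cover there is a $\mu_p$-torsor over a tame cover, described by a logarithmic differential $\omega$.

A branch point whose monodromy has order divisible by $p$ stays on the central line, and we assign it $\sigma=0$. Each other branch point lies on its own tail, over which the cover is separable, with break $\sigma>0$ at the point of attachment. The remaining tails, called \emph{new}, have $\sigma>1$. The form $\omega$ has order $\sigma-1$ at each of these points of the central line, and no other zeros or poles. Thus
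\begin{equation}\label{eq:vc}
 \sigma_0+\sigma_1+\sigma_\infty+\sum_{\rm new}(\sigma-1)=1.
\end{equation}
Along the annulus joining a tail to the central line, the valuation of the different grows linearly from $0$ to $1$, with slope $(p-1)\sigma$. So the tail has radius
\begin{equation}\label{eq:tail}
 r=p^{-p/((p-1)\sigma)}.
\end{equation}

The reduction of three-point $\SL_2(\FF_p)$-covers was determined by Bouw and Wewers \cite{BW2}; see also the correction in \cite[Appendix]{Ch3}. We prove the part that we need directly, in our normalization and without assuming connectedness.

\begin{lem}\label{l:tails}
Consider a $G$-torsor on $\Gm$ over $\overline\FF_p$ that is tame at $0$, with exponents $\pm\vartheta$ where $0\leq\vartheta<\frac12$, and wild at infinity with break $\sigma$. Let $\eta\in\QQ/\ZZ$ be the exponent of its rank one quotient at infinity, normalized as in the proof.
\begin{enumerate}
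\item If $\vartheta=0$ and $1<\sigma<2$, then $\sigma=\frac{p+1}{p-1}$ and $\eta\equiv\frac{\sigma-1}2$.
\item Suppose $\vartheta>0$ and $\sigma\leq1$. Let $n\in\{p\pm1\}$ satisfy $n\vartheta\in\ZZ$. Then $\sigma=n\kappa/(p-1)$, where either $\kappa=2\vartheta$ and $\eta\equiv\frac\sigma2$, or $\kappa=1-2\vartheta$ and $\eta\equiv\frac{\sigma+1}2$. We call these two cases \emph{even} and \emph{odd}.
\end{enumerate}
\end{lem}
\begin{proof}
Pull back by $u=z^{p^2-1}$. We obtain a rank two bundle $\cE$ on the affine $z$-line, with trivial determinant, a Frobenius structure $F$, and an action of $\mu_{p^2-1}$. Say that an eigenvector has \emph{weight} $\lambda\in\QQ/\ZZ$ if it transforms like $u^\lambda$, and measure degrees in $u$. At infinity there is a basis of eigenvectors $e_1,e_2$ with
\[Fe_1=e_1,\qquad Fe_2=e_2+fe_1,\qquad\deg f=\sigma,\]
where $f$ is not of the form $h^p-h$. Let $\eta$ be the weight of $e_2$. Then $(p-1)\eta\equiv0$ and $\sigma\equiv2\eta$.

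Use this basis to extend $\cE$ to a bundle of degree zero on $\PP^1$, so that $h^0(\cE)\geq2$. Sections that are multiples of $e_1$ at infinity span a space of dimension at most one, since they lie in an $F$-stable line bundle, which has degree zero. So there is an eigensection $m=ae_1+be_2$ with $b\neq0$. Dividing by a power of $z$, we may assume $m(0)\neq0$. Then $m$ has weight $\vartheta'=\pm\vartheta$. Put $d=-\deg b\geq0$, so that $\eta\equiv\vartheta'+d$.

The function
\[\det(m,Fm)=ab^p-a^pb-fb^{p+1}\]
is a polynomial in $z$, and it is nonzero by the condition on $f$. Its first two terms have degree at most $-d$. It follows that $\kappa':=\sigma-(p+1)d\geq0$. Putting $\kappa=\sigma-2d>0$, we have
\[0\leq\kappa'\leq\kappa\leq\sigma,\qquad\kappa\equiv2\vartheta',\qquad\kappa'\equiv(p+1)\vartheta'\pmod\ZZ.\]

In case (1) this forces $\kappa=1$, then $d>0$, and then $\kappa'=0$. In case (2) it forces $\kappa=2\vartheta$ or $\kappa=1-2\vartheta$, according to the sign of $\vartheta'$. Moreover $\kappa'=\kappa$ if $n=p-1$, and $\kappa'=0$ if $n=p+1$. Solving for $\sigma$ and using $\eta\equiv\vartheta'+(\sigma-\kappa)/2$ gives the result.
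\end{proof}

\begin{prop}\label{p:reduction}
\begin{enumerate}
\item If $\cP$ has good reduction, then $\theta>0$, $\varphi<\frac12$ and $\varphi\leq2\theta$.
\item Suppose that $\cP$ has bad reduction and $(\theta,\varphi)\neq(0,\frac12)$. Then $\varphi\geq2\theta$, every new tail has break $\frac{p+1}{p-1}$, and
\[\sigma_0=\sigma_\infty=\frac{2\theta n}{p-1},\qquad\sigma_1=\frac{(1-2\varphi)n'}{p-1},\]
where $n,n'\in\{p\pm1\}$ satisfy $n\theta,n'\varphi\in\ZZ$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The reduction is a tame cover, so $A$ and $C$ are semisimple. Consider $G$-equivariant rational maps from this cover to $\overline\FF_p^{\,2}$ that are regular away from the three branch fibers. Over a branch point with exponents $\pm\vartheta$, require the two eigencomponents to have orders at least $\vartheta$ and $-\vartheta$, measured on the base. Such maps are the sections of a rank two bundle of degree zero on $\PP^1$. Imposing one linear condition, we find a nonzero one whose second component over $1$ has order at least $1-\varphi$. Its coordinates have order at least $-\theta$ over $0$ and $\infty$, and at least $\varphi$ over $1$. A principal divisor has degree zero, so $\varphi\leq2\theta$.

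(2) At least one of $\sigma_0,\sigma_1,\sigma_\infty$ is positive, so by \eqref{eq:vc} Lemma \ref{l:tails} applies to every tail. Regard a branch point with unipotent monodromy as even with $\kappa=0$, and one with negative unipotent monodromy as odd with $\kappa=0$.

The numbers $\eta$ are the local exponents of one tame character on the central line, namely the quotient character of the Borel subgroup. So they sum to zero in $\QQ/\ZZ$. By \eqref{eq:vc}, an odd number of the points $0,1,\infty$ are odd. Also $\kappa_0+\kappa_1+\kappa_\infty\leq1$, since $\kappa\leq\sigma$.

If $0$ and $\infty$ had different parities, we would have $\kappa_0+\kappa_\infty=1$ and $\kappa_1=2\varphi>0$, which is impossible. So they have the same parity, and $1$ is odd. Thus $\kappa_1=1-2\varphi$ and $\kappa_0=\kappa_\infty\leq\frac12$, which forces $\kappa_0=2\theta$. Finally $4\theta+1-2\varphi\leq1$.
\end{proof}

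\subsection{Semisimple cusps}
\begin{proof}[Proof of Theorem \ref{t:atp}(1)]
If $\cP$ has good reduction, then it is Kummer of radius $1$ by Abhyankar's lemma, so $\veps=0$. By Proposition \ref{p:reduction}, it remains to show that $\veps=p/(n\theta)$ when the reduction is bad.

In that case $\cP$ has tails of break $\sigma=2\theta n/(p-1)$, and $\sigma\leq\frac12$ by \eqref{eq:vc}. By \eqref{eq:tail}, their radius satisfies $-\log r^2=p/(n\theta)$. Proposition \ref{p:sew} gives $R\geq r^2$.

Suppose $R>r^2$. By Theorem \ref{t:sharp}, $\sigma=\frac12$ and the cover of a bidisc containing both tails reduces to a Borel subgroup. In particular $A$ is split, so $n=p-1$, $\theta=\frac14$ and $\varphi=\frac12$. The three local traces of $\cP$ are then $0,0,-2$, so its monodromy group lies in a Borel subgroup. On each of the two discs the monodromy contains an element of order $p$, so the reduction to a Borel subgroup is unique there. The global reduction of $\cP$ is therefore compatible with the gluing datum. This puts $A$ and $B$ in a common Borel subgroup, a contradiction.
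\end{proof}

\subsection{Unipotent cusps}
\begin{proof}[Proof of Theorem \ref{t:atp}(2)]
The reduction is bad, and $0$ and $\infty$ specialize to smooth points of the stable model. Over $\abs u<1$ the cover is therefore a union of discs, each given by $\tilde u^{1/p}$, for a coordinate $\tilde u=u(1+a_1u+\cdots)$ with integral coefficients. The form $d\tilde u/\tilde u=(1+a_1u+\cdots)\,du/u$ reduces to $\omega$, normalized to have residue $1$. If $a_1$ is a unit, and likewise at $\infty$, then Proposition \ref{p:coords} with $r=c=1$ gives $\veps=p/(p-1)$. By symmetry it suffices to compute at $0$.

Suppose first that there is a new tail with $\sigma=2$, attached at $u_0\neq1$. Then $\varphi=\frac12$ and $\omega=(1-u/u_0)\,du/(u(1-u))$, so $a_1\equiv1-1/u_0$ is a unit.

Otherwise, by Lemma \ref{l:tails},
\[\omega=(1-u)^{\sigma_1-1}\Phi^{2/(p-1)}\,du/u,\]
where $\Phi$ is a polynomial with simple roots and $\Phi(0)=1$. Put $d=\deg\Phi$ and $a=(p-1)\sigma_1$. Then $a+2d=p-1$ by \eqref{eq:vc}.

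As in \cite{BW2}, the polynomial $\Phi$ is hypergeometric. Indeed, $\omega$ is fixed by the Cartier operator, which therefore sends $(1-u)^{-a-1}\Phi^{-2}\,du/u$ to $du/(u(1-u))$. So the former form has no residues at the roots of $\Phi$. This says that $\Phi$ divides $u(1-u)\Phi''+(1-(a+2)u)\Phi'$. Comparing leading terms shows that the quotient is $d^2$, and so $\Phi'(0)=d^2$. Hence
\[a_1\equiv(1+a)-2d^2\equiv-2d(d+1).\]
Since $0\leq d\leq\frac{p-1}2$, this is a unit unless $d=0$.

By Proposition \ref{p:reduction}, $d=0$ exactly when $\varphi=1/(p+1)$. In that case the only tail is the one at $1$, and it has break $1$. Raynaud's auxiliary cover \cite[\S3.2]{Ra} is then a cover of $\PP^1$, branched only at $0,1,\infty$ and with ramification prime to $p$ at $1$, that induces $\cP$ outside the residue disc of $1$. Its group lies in a Borel subgroup. The square of its tame character has the integral exponents $0,1,0$, so the group lies in $\{\pm1\}\times\ZZ/p\ZZ$. The $p$-part of this cover is branched only at $0$ and $\infty$, so it is given by $u^{1/p}$. Thus $\cP$ is Kummer of radius $1$, and $\veps=0$.
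\end{proof}

\subsection{The set of Eisenstein primes}
\begin{proof}[Proof of Corollary \ref{c:primes}]
Theorem \ref{t:away}(1) excludes the primes not dividing $pe$. Let $t\neq2$ be the given trace. Let $x$ be the trace of an element of order $n\in\{p\pm1\}$, and suppose that $x^2-2\neq t$. The conic
\[y^2+z^2-xyz=t+2-x^2\]
has a point over $\FF_p$, and this point is not $(0,0)$. By \cite{Mac} there is a pair with $(\tr A,\tr B,\tr AB)=(x,y,z)$, and then $\tr C=t$. This pair is irreducible, it does not normalize a torus, and $w=n/2\geq6$. By Dickson's classification it generates $\SL_2(\FF_p)$.

Let $\ell\neq p$ divide $e$. Choose $n$ with $\ell\nmid n/2$. The eigenvalues of $A^2$ then have order prime to $\ell$, so $x^2-2\neq t$. Theorem \ref{t:away} gives $\veps=4\nu(e)>0$.

Let $\ell=p$. Every integer $e'\geq2$ is the denominator of a reduced fraction in $[\frac16,\frac12]$, so we can choose $\iota$ with $\varphi\geq\frac16$. Choose $x$ with $\theta=1/(p+1)$. Then $2\theta\leq\frac17<\varphi$, so $x^2-2\neq t$, and Theorem \ref{t:atp} gives $\veps=p$.
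\end{proof}

\begin{ex}
For $p=7$, the Markoff triples up to sign give the subgroup of index $7$ with cusp widths $3$ and $4$ studied by Atkin and Swinnerton-Dyer \cite{ASD}. It has a Hauptmodul $\zeta$ with
\[j=-7^{-7}(\zeta+432)(\zeta^2+80\zeta-3888)^3/\zeta^3.\]
Both cusps have $n\theta=1$, and the factor $7^7$ agrees with Theorem \ref{t:atp}. Table \ref{tab:13} lists the exponents for the Markoff curve with $p=13$.
\end{ex}

\begin{table}[ht]
{\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
$\tr A$&$w$&$\veps$ at $2$&$\veps$ at $13$\\\hline
$0$&$2$&$0$&$13/3$\\
$\pm1$&$3$&$\leq8$&$13/2$\\
$\pm2$&$13$&$8$&$13/12$\\
$\pm4$&$6$&$0$&$13$\\
$\pm3,\pm5,\pm6$&$7$&$8$&$13$, $13/2$ or $13/3$, according to $\iota$
\end{tabular}}
\medskip
\caption{The Markoff curve mod $13$. At all other primes $\veps=0$.}
\label{tab:13}
\end{table}

\end{document}
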